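\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\1}{\sqrt{-1}\,}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ch}{ch}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Desingularization of the moduli of stable bundles\\
on HKT-manifolds}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
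\end{center}

\begin{quote}\small
Let $M$ be a compact HKT-manifold with holonomy in $SL(n,\HH)$.
Such a manifold need not be K\"ahler. We prove that for all but
countably many induced complex structures $I$, every moduli space of
stable bundles on $(M,I)$ has quadratic singularities, and that its
normalization is a smooth hyperk\"ahler manifold. If the holonomy
of $M$ is irreducible and one of these moduli spaces contains a compact
subvariety of positive dimension, then $M$ itself is hyperk\"ahler.
\end{quote}

\setcounter{section}{-1}
\section{Introduction}

On a compact hyperk\"ahler manifold, the moduli space of stable
hyperholomorphic bundles is a singular hyperk\"ahler variety
\cite{V-bun}, and it becomes smooth after normalization \cite{V-des}.
We show that the base does not have to be K\"ahler for this to hold.
It is enough to have an HKT-metric and a parallel volume form.
In real dimension 8 the HKT condition is also necessary
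(Remark~\ref{sharp}). The paper is arranged as follows.

\begin{itemize}
\item Section \ref{s1} fixes the notation and states the results
we take from the literature.

\item In Section \ref{s2} we prove an inequality for the Chern
character of a stable bundle, with equality exactly for
hyperholomorphic bundles. It follows that for a general induced
complex structure every stable bundle is hyperholomorphic.

\item In Section \ref{s3} we show that the deformation space of a
stable hyperholomorphic bundle is cut out by homogeneous quadrics.

\item In Section \ref{s4} we show that the reduction of this quadratic
cone is a finite union of quaternionic linear subspaces.

\item Section \ref{s5} contains the main result, Theorem~\ref{main}.
The normalization of the moduli space is smooth and hyperk\"ahler,
and is the same for all induced complex structures.

\item In Section \ref{s6} we go back from the moduli space to the base.
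A compact family of stable bundles on a general $(M,I)$ produces a
non-zero parallel semi-positive metric on $M$ (Theorem~\ref{hol}).
\end{itemize}

The plan of the proof comes from \cite{V-bun} and \cite{V-des}.
The Hodge theory of HKT-manifolds is due to Verbitsky \cite{V-HKT};
we prove the version with coefficients that we need. The closed forms
of Section~\ref{s2} are among those studied in \cite{V-bal}, \cite{GV}.
Quadraticity is derived from formality as in \cite{GM}.
Moduli of bundles on hypercomplex manifolds of real dimension 4
were treated in \cite{MV}. What has to be replaced in higher dimension is the
closed $SU(2)$-invariant 4-form of a hyperk\"ahler manifold. Without it,
the Yang--Mills energy is not a topological invariant
(Remark~\ref{energy}). We use only differences of components of the
energy, and these remain topological.

One would like to know whether a compact HKT-manifold with irreducible
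holonomy inside $SL(n,\HH)$ is always hyperk\"ahler. We do not settle
this: Theorem~\ref{hol} gives the answer only in the presence of a
compact family of stable bundles. Nor do we obtain new compact
hyperk\"ahler manifolds.

\section{HKT-manifolds and hyperholomorphic bundles}\label{s1}

\subsection{Definitions}

A {\bf hypercomplex manifold} is a manifold $M$ of real dimension $4n$ with
complex structures $I,J,K$ satisfying $IJ=-JI=K$. The complex structures
$L=aI+bJ+cK$ with $a^2+b^2+c^2=1$ are called {\bf induced}. They act on
forms by $L\beta=\beta(L^{-1}\cdot,\dots,L^{-1}\cdot)$. A 2-form is
{\bf invariant} if it is fixed by all of them. The {\bf Obata connection}
is the unique torsion-free connection preserving $I,J,K$. On
$(p,0)$-forms, its $(0,1)$-part is the operator $\db$.

Let $g$ be a metric which is Hermitian for $I,J,K$. Put
$\omega_L=g(L\cdot,\cdot)$ and $\Omega=\omega_J+\1\omega_K$.
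This is a $(2,0)$-form on $(M,I)$, and $J\Omega=\bar\Omega$.

\begin{definition}
The metric $g$ is {\bf HKT} if $\partial\Omega=0$. This condition does not
depend on the choice of the triple $I,J,K$ among the induced complex
structures \cite{GP}. We call $M$ an {\bf $SL(n,\HH)$-manifold} if the
Obata connection preserves a volume form.
\end{definition}

Besides hyperk\"ahler manifolds, the compact HKT $SL(n,\HH)$-manifolds
include nilmanifolds with abelian hypercomplex structure \cite{BDV} and
simply connected torus bundles over hyperk\"ahler manifolds \cite{Sw}.

\medskip
{\it From now on, $(M,g)$ is a compact connected HKT $SL(n,\HH)$-manifold
with $n\geq 2$.}
\medskip

Write the parallel volume form as $e^{-2f}\vol_g$, and put
\[ \Theta=e^{-f}\Omega^n,\qquad d\mu=e^{-f}\vol_g. \]
The group $GL(n,\HH)$ acts on $\Lambda^{2n,0}$ through a positive character
whose square is the real determinant. Hence $\Theta$ is parallel, and
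so it is closed. The function $f$ is the same for every triple $I,J,K$.
All $L^2$-products and adjoints below are taken with respect to $d\mu$.

\subsection{Stable bundles}

\begin{definition}
A unitary connection on a Hermitian bundle $B$ is {\bf hyperholomorphic}
if its curvature is invariant. We denote by $\M_B$ the space of gauge
equivalence classes of irreducible hyperholomorphic connections on $B$.
\end{definition}

Stability on $(M,L)$ is defined using the Gauduchon metric in the
conformal class of $g$. We use the Kobayashi--Hitchin correspondence in
the following form.

\begin{theorem}[\cite{LY}, \cite{LT}]\label{KH}
Let $B$ be a Hermitian bundle of degree zero on a compact Hermitian
manifold. Consider irreducible unitary connections on $B$ whose curvature
is primitive of type $(1,1)$. Taking the $(0,1)$-part gives a homeomorphism from
the space of their gauge classes to the moduli space of stable
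holomorphic structures on $B$. For a holomorphic family of stable bundles
over a manifold, these connections can locally be chosen to depend smoothly on
the parameter.
\end{theorem}

Such connections are called {\bf Hermitian--Einstein}. We write
$\M_B(L)$ for the moduli space of stable holomorphic structures on $B$
over $(M,L)$, with its reduced complex structure.

\subsection{Trianalytic subvarieties}

A closed subset of a hyperk\"ahler manifold is {\bf trianalytic} if it is
complex analytic for each induced complex structure. The next theorem is
needed only in Section~\ref{s6}.

\begin{theorem}\label{triana}
Let $Y$ be a hyperk\"ahler manifold, not necessarily compact.
\begin{description}
\item[(i)] (\cite{V-nc}) For all but countably many induced complex
structures $I$, each compact complex subvariety of $(Y,I)$ is trianalytic.
\item[(ii)] (\cite{V-des}, \cite{V-hyp}) The normalization of a trianalytic
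subvariety of $Y$ is a hyperk\"ahler manifold, and its map to $Y$ is an
isometric immersion commuting with $I,J,K$.
\end{description}
\end{theorem}

\section{Chern classes of stable bundles}\label{s2}

Every real 2-form on $M$ has a unique decomposition
\[ \alpha=\alpha^0+g(\alpha_I I\cdot,\cdot)+g(\alpha_J J\cdot,\cdot)
+g(\alpha_K K\cdot,\cdot), \]
where $\alpha^0$ is invariant and $\alpha_I,\alpha_J,\alpha_K$ are symmetric
$\HH$-linear endomorphisms of $TM$. We define $\alpha_L$ for all $L$ by
linearity. Let $\tr$ denote one quarter of the real trace, and put
\[ Q(A,A')=\tr A\,\tr A'-\tr(AA'). \]
The form $\alpha$ has type $(1,1)$ for $I$ if and only if
$\alpha_J=\alpha_K=0$. It is then primitive if and only if $\tr\alpha_I=0$.

\begin{proposition}\label{closed}
For every induced complex structure $L$, and every $L'$ anticommuting with it,
there are closed real forms $P_L$ and $V_{L,L'}$ such that
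\begin{align}
\alpha\wedge P_L&=\tr\alpha_L\,d\mu,\label{P}\\
\alpha\wedge\beta\wedge V_{L,L'}&=
\bigl(Q(\alpha_L,\beta_L)-Q(\alpha_{L'},\beta_{L'})\bigr)\,d\mu\label{V}
\end{align}
for all 2-forms $\alpha,\beta$.
\end{proposition}

\noindent{\bf Proof:} After changing the triple, we may assume $L=J$ and $L'=K$.
The forms $\Omega^k\wedge\bar\Theta$ have type $(2k,2n)$ for $I$. They are
closed, since $\partial\Omega=0$ and $d\bar\Theta=0$.

For a symmetric $\HH$-linear $A$, put $\Omega_A=\Omega(A\cdot,\cdot)$.
Diagonalizing $A$ gives
\[ \Omega_A\wedge\Omega^{n-1}=\frac{\tr A}{n}\,\Omega^n,\qquad
\Omega_A^2\wedge\Omega^{n-2}=\frac{Q(A,A)}{n(n-1)}\,\Omega^n. \]
The $(2,0)$-part of $\alpha$ is
$\frac12(\Omega_{\alpha_J}-\1\Omega_{\alpha_K})$, and
$\Omega^n\wedge\bar\Theta$ is a positive constant multiple of $d\mu$.
So there are positive constants $c,c'$ with
\begin{align*}
\alpha\wedge\Omega^{n-1}\wedge\bar\Theta&=c\,\tr(\alpha_J-\1\alpha_K)\,d\mu,\\
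\alpha\wedge\beta\wedge\Omega^{n-2}\wedge\bar\Theta&=
c'\,Q(\alpha_J-\1\alpha_K,\ \beta_J-\1\beta_K)\,d\mu.
\end{align*}
Now take real parts. \qed

\medskip

By \eqref{P}, $P_L$ is a constant multiple of $e^{-f}\omega_L^{2n-1}$.
Thus $g$ is conformally balanced. Up to a positive factor, the degree of a
sheaf on $(M,L)$ is the topological quantity $\int c_1\wedge P_L$.

\begin{theorem}\label{ineq}
Let $B$ be a stable bundle of degree zero on $(M,I)$. Then
\[ \int_M\ch_2(B)\wedge V_{I,J}\leq 0. \]
Equality holds if and only if the Hermitian--Einstein connection of $B$ is
hyperholomorphic.
\end{theorem}

\noindent{\bf Proof:} Let $F$ be the curvature of this connection.
Expand $\frac{\1}{2\pi}F$ in a local orthonormal basis of Hermitian
endomorphisms, and call the coefficients $\Phi^s$. These are real 2-forms, and
$2\ch_2(B)$ is represented by $\sum_s\Phi^s\wedge\Phi^s$.
We have $\Phi^s_J=\Phi^s_K=0$ and $\tr\Phi^s_I=0$. By \eqref{V},
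\[ 2\int_M\ch_2(B)\wedge V_{I,J}
=-\int_M\sum_s\tr\bigl((\Phi^s_I)^2\bigr)\,d\mu. \]
The right side is non-positive. It vanishes exactly when all $\Phi^s_I$ vanish,
that is, when $F$ is invariant. \qed

\begin{corollary}\label{same}
Suppose that $B$ carries a hyperholomorphic connection. Then for every induced
complex structure $L$, the natural map $\M_B\to\M_B(L)$ is a homeomorphism.
\end{corollary}

\noindent{\bf Proof:} Compute the Chern forms using the given connection.
By \eqref{P} and \eqref{V}, $c_1(B)$ pairs to zero with every $P_L$, and
$\ch_2(B)$ pairs to zero with every $V_{L,L'}$. Theorem~\ref{ineq} then shows
that every irreducible Hermitian--Einstein connection on $B$ over $(M,L)$ is
hyperholomorphic. Conversely, an invariant 2-form is primitive of type
$(1,1)$ for $L$. Apply Theorem~\ref{KH}. \qed

\begin{corollary}\label{general}
For all but countably many induced complex structures $I$, every stable
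bundle on $(M,I)$ admits a hyperholomorphic connection.
\end{corollary}

\noindent{\bf Proof:} Regard induced complex structures as unit vectors in $\R^3$.
For $a\in H^2(M,\mathbb Q)$, the function $L\mapsto\int a\wedge P_L$ is the
restriction of a linear form $p_a$ on $\R^3$. For $b\in H^4(M,\mathbb Q)$,
formula \eqref{V} shows that there is a unique traceless quadratic form $S_b$
on $\R^3$ with
\[ \int_M b\wedge V_{L,L'}=S_b(L)-S_b(L'). \]
Exclude every $I$ for which some non-zero $p_a$ is proportional to
$\langle I,\cdot\rangle$. Exclude also every $I$ for which some non-zero $S_b$ is
proportional to the traceless part of $\langle I,\cdot\rangle^2$.
Each class $a$ or $b$ excludes at most two points.

Let $B$ be a holomorphic bundle on $(M,I)$ for one of the remaining $I$.
The coefficients $\Phi^s$ of the curvature of a Chern connection satisfy
$\Phi^s_L=\langle I,L\rangle\Phi^s_I$. Hence $p_{c_1(B)}$ and $S_{\ch_2(B)}$
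have the shapes just described, and must vanish.
If $B$ is stable, Theorem~\ref{ineq} applies. \qed

\begin{remark}\label{energy}
The full $L^2$-norm of the curvature is not determined by the topology.
Let $M$ be one of the torus bundles of \cite{Sw}, and let $\theta$ be a
component of its connection form with $d\theta\neq0$. Since $d\theta$ is
invariant, the connections $d+\1t\theta$, $t\in\R$, on the trivial line bundle
are all hyperholomorphic. Their curvature is unbounded.
\end{remark}

\section{Quadratic singularities}\label{s3}

Fix an irreducible hyperholomorphic connection $\nabla$ on $B$.
Let $A^k$ be the space of $\End B$-valued $(0,k)$-forms on $(M,I)$.
We write $\beta^*$ for complex conjugation of the form combined with the
adjoint in $\End B$. Put
\[ \sigma\beta=J\beta^*,\qquad
\db_J=\sigma^{-1}\db\,\sigma=J^{-1}\partial J. \]
The map $\sigma$ is antiunitary on $A^k$, and $\sigma^2=(-1)^k$. Hence
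$\sigma^{-1}\db_J\sigma=-\db$. Both $\db$ and $\db_J$ are derivations of the
algebra $A^*$ with square zero.

A $(1,1)$-form $\beta$ is invariant if and only if
\begin{equation}\label{sym}
\beta(JX,Y)=\beta(JY,X)\quad\text{for all }X,Y\in T^{0,1}M.
\end{equation}
The operators $\db$ and $\db_J$ anticommute on scalar forms \cite{V-HKT}.
On sections of $\End B$, their anticommutator is, up to a constant, the action
of the skew-symmetrization of $F(JX,Y)$. This vanishes by \eqref{sym}. Therefore
$\db\db_J+\db_J\db=0$ on $A^*$.

Let $\mathsf L$ be multiplication by $\bar\Omega$, and let $\Lambda$ be the
operator completing it to an $\mathfrak{sl}_2$-triple with the grading.
Both commute with $\sigma$. The HKT condition says that $\mathsf L$ commutes
with $\db$, and hence with $\db_J$.

Let $\star:A^k\to A^{2n-k}$ be the symplectic star operator of $\bar\Omega$.
It satisfies $\star^2=1$. On $(0,1)$-forms, the Hermitian product of $\alpha$ and $\beta$ is
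a real constant times the symplectic product of $\alpha$ and $\sigma\beta$.
We choose the sign convention for $\star$ which makes this constant positive.
After rescaling by a positive constant in each degree, the $L^2$-product becomes
\begin{equation}\label{product}
(\alpha,\beta)=\int_M\Tr(\alpha\wedge\star\,\sigma\beta)\wedge\Theta.
\end{equation}

\begin{proposition}\label{kahler}
For some $\epsilon=\pm1$,
\[ \db^*=\epsilon[\Lambda,\db_J],\qquad \db_J^*=-\epsilon[\Lambda,\db]. \]
The Laplacians of $\db$ and $\db_J$ coincide. This common Laplacian $\Delta$
commutes with $\sigma$, $\Lambda$, $\db$ and $\db_J$.
\end{proposition}

\noindent{\bf Proof:} For $\alpha$ primitive of degree $k$, Weil's formula reads
\begin{equation}\label{weil}
\star\,\mathsf L^r\alpha=s_k\,\frac{r!}{(n-k-r)!}\,\mathsf L^{n-k-r}\alpha.
\end{equation}
Here $s_k=(-1)^{k(k+\epsilon)/2}$, and $\epsilon=\pm1$ depends only on the sign
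convention. Since $\mathsf L^{n-k+1}\db\alpha=0$, we can write
$\db\alpha=\alpha_0+\mathsf L\alpha_1$ with $\alpha_0,\alpha_1$ primitive.
The $\mathfrak{sl}_2$-relations and \eqref{weil} give
\[ [\Lambda,\db]\,\mathsf L^r\alpha
=-r\,\mathsf L^{r-1}\alpha_0+(n-k-r+1)\,\mathsf L^r\alpha_1
=\epsilon(-1)^k\star\db\star\mathsf L^r\alpha. \]
Thus $[\Lambda,\db]=\epsilon(-1)^k\star\db\,\star$ on $A^k$. The same formula
shows that $[\Lambda,[\Lambda,\db]]=0$.

As $\Theta$ is closed, integration by parts in \eqref{product} gives
$\sigma\db^*=(-1)^k\star\db\star\sigma$ on $A^k$. This proves the first
identity. Conjugating it by $\sigma$ gives the second.

Taking the commutator of $\Lambda$ with $\db\db_J+\db_J\db=0$ shows that
the two Laplacians agree. It follows that $\Delta$ commutes with $\db$, $\db_J$ and
$\sigma$. Finally,
$[\Lambda,\Delta]=-\epsilon(\db_J^*\db^*+\db^*\db_J^*)=0$. \qed

\medskip

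Let $\mathcal H^k\subset A^k$ be the kernel of $\Delta$, $H$ the harmonic
projection and $G$ the Green operator. For $v,w\in\mathcal H^1$, put
\[ q(v,w)=H(v\wedge w+w\wedge v),\qquad
C=\{v\in\mathcal H^1\ |\ q(v,v)=0\}. \]

\begin{theorem}\label{quad}
The Kuranishi space of $B$ on $(M,I)$ is the germ at $0$ of the subspace
of $\mathcal H^1$ defined by the equations $q(v,v)=0$.
\end{theorem}

\noindent{\bf Proof:} By Kuranishi's construction (\cite{Ko}, Chapter VII),
this space is defined by $H(\phi\wedge\phi)=0$. Here $\phi=\sum_{m\geq1}\phi_m$
is the convergent series with
\[ \phi_1=v,\qquad \phi_m=-\db^*G\sum_{i+j=m}\phi_i\wedge\phi_j. \]
We claim that $\phi_m$ is $\db_J$-exact for $m\geq2$. The harmonic form $v$ is
$\db_J$-closed. So, by induction, $\eta=\sum_{i+j=m}\phi_i\wedge\phi_j$ is
$\db_J$-closed, and therefore $G\eta$ is too. Proposition~\ref{kahler} gives
$\phi_m=\epsilon\,\db_J\Lambda G\eta$, as claimed.

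Consequently $\phi_i\wedge\phi_j$ is $\db_J$-exact unless $i=j=1$.
Such forms are killed by $H$, so $H(\phi\wedge\phi)=H(v\wedge v)$. \qed

\section{The tangent cone}\label{s4}

Let $d_\nabla$ be the exterior derivative on $\mathfrak u(B)$-valued forms. Put
\[ \T_\nabla=\{a\in\Lambda^1(\mathfrak u(B))\ |\ d_\nabla a
\text{ is invariant and } d_\nabla^*a=0\}. \]
This space is defined without choosing a complex structure.

\begin{lemma}\label{tangent}
\begin{description}
\item[(i)] If $d_\nabla a$ is invariant, then $d_\nabla^*(La)=0$ for every
induced complex structure $L$.
\item[(ii)] The map $a\mapsto a^{0,1}$ is an isomorphism
$\T_\nabla\to\mathcal H^1$. The space $\T_\nabla$ is preserved by $I$ and $J$,
which act on $\mathcal H^1$ as $\1$ and $-\sigma$.
\end{description}
\end{lemma}

\noindent{\bf Proof:} For 1-forms, \eqref{P} says that
$a\wedge b\wedge P_L=\frac12g(La,b)\,d\mu$. Let $\xi$ be a section of
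$\mathfrak u(B)$. Since $P_L$ is closed,
\[ (La,d_\nabla\xi)=2\int_M\langle a\wedge d_\nabla\xi\rangle\wedge P_L
=2\int_M\langle d_\nabla a,\xi\rangle\wedge P_L=0. \]
This proves (i).

Write $a=v-v^*$ with $v\in A^1$. If $a\in\T_\nabla$, then
$\db v=(d_\nabla a)^{0,2}=0$. By (i), both $a$ and $Ia$ are coclosed, so
$\db^*v=0$.

Conversely, let $v$ be harmonic. Then $\db v=\db^*v=\db_Jv=0$. Because the Obata
connection is torsion-free and preserves $J$,
\[ \db_Jv(X,Y)=\pm\bigl(\partial v(JX,Y)-\partial v(JY,X)\bigr). \]
By \eqref{sym}, $\partial v$ is invariant. Hence so is
$d_\nabla a=\partial v-(\partial v)^*$, and $a\in\T_\nabla$.

Finally, $(Ia)^{0,1}=\1v$ and $(Ja)^{0,1}=-\sigma v$, and $\sigma$ preserves
$\mathcal H^1$. \qed

\begin{theorem}\label{cone}
The irreducible components of $C$ are quaternionic linear subspaces
of $\T_\nabla$.
\end{theorem}

\noindent{\bf Proof:} We first show that $C$ is invariant under multiplication
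by quaternions. For 1-forms, $\sigma(v\wedge w)=-\sigma w\wedge\sigma v$.
Hence $\sigma q(v,w)=-q(\sigma v,\sigma w)$.
Let $v\in C$, and put $w=\sigma v$ and $\eta=q(v,w)$. Then $w\in C$ and
$\sigma\eta=\eta$. We have to prove that $\eta=0$.

The section $\Lambda\eta$ of $\End B$ is harmonic. It is therefore a constant
scalar, because $B$ is stable. It is also traceless, because
$\Tr(v\wedge w+w\wedge v)=0$. So $\eta$ is primitive.

For $\db$-closed $\xi,\xi'\in A^2$, put
\[ \Psi(\xi,\xi')=\int_M\Tr(\xi\wedge\xi')\wedge\bar\Omega^{n-2}\wedge\Theta. \]
This depends only on the Dolbeault classes of $\xi$ and $\xi'$, since
$\bar\Omega^{n-2}\wedge\Theta$ is closed. Any $\End B$-valued 1-form $u$
satisfies $\Tr(u^4)=0$. Take $u=v+tw$ and extract the coefficient of $t^2$.
The result is
\[ \Psi(\eta,\eta)=-2\Psi(v\wedge v,\ w\wedge w)=0. \]
On the other hand, \eqref{product} and \eqref{weil} show that $\Psi(\eta,\eta)$ is a
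non-zero multiple of $(\eta,\eta)$. Thus $\eta=0$, and $C$ contains the
complex span of $v$ and $\sigma v$.

Choose a unit quaternion $u$ with $uIu^{-1}=J$. Then $C=uC$ is a complex
subvariety for $J$ as well as for $I$. So the tangent spaces of its smooth part
are quaternionic. The second fundamental form $h$ of the smooth part is symmetric, and it is
complex bilinear for both $I$ and $J$. This gives
\[ IJ\,h(X,Y)=h(IX,JY)=JI\,h(X,Y), \]
so $h=0$. Each irreducible component of $C$ therefore contains an open piece of an
affine quaternionic subspace of the same dimension, and must equal that subspace.
Being a cone, it passes through $0$. \qed

\section{The desingularization theorem}\label{s5}

\begin{theorem}\label{main}
Let $M$ be a compact HKT $SL(n,\HH)$-manifold, and $B$ a Hermitian bundle
which admits a hyperholomorphic connection.
\begin{description}
\item[(i)] For every induced complex structure $I$, the moduli space $\M_B(I)$ of
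stable holomorphic structures on $B$ is locally isomorphic to a finite
union of quaternionic subspaces of a quaternionic vector space.
\item[(ii)] Its normalization $\widetilde\M_B$ is smooth. The $L^2$-metric and
the action of quaternions on 1-forms make $\widetilde\M_B$ a hyperk\"ahler
manifold.
\item[(iii)] For every induced complex structure $L$, the complex manifold
$(\widetilde\M_B,L)$ is the normalization of $\M_B(L)$. In particular,
$\widetilde\M_B$ does not depend on $I$.
\end{description}
For all but countably many $I$, this describes all moduli spaces of stable
bundles on $(M,I)$, whatever their rank and Chern classes.
\end{theorem}

\noindent{\bf Proof:} By Corollary~\ref{same}, each point of $\M_B(I)$ is given by
an irreducible hyperholomorphic connection $\nabla$. A stable bundle is simple,
so the germ of the moduli space is the Kuranishi space.
Theorems~\ref{quad} and~\ref{cone} give (i). They also show that
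$\widetilde\M_B$ is smooth. Its points over $\nabla$ correspond to the
components of $C$, and its tangent space at such a point is the corresponding
component.

By Theorem~\ref{KH}, a small open set $U\subset\widetilde\M_B$ parametrizes a
smooth family of hyperholomorphic connections $\nabla_x$. The derivative of this
family along $u\in T_xU$ can be written uniquely as
\begin{equation}\label{coulomb}
\partial_u\nabla_x=a_u+d_{\nabla_x}\xi_u,\qquad
a_u\in\T_{\nabla_x},\qquad \int_M\Tr\xi_u\,d\mu=0.
\end{equation}
Here $\xi_u$ is a section of $\mathfrak u(B)$. The form $a_u$ lies in
$\T_{\nabla_x}$ because it is chosen coclosed, while $d_\nabla\partial_u\nabla_x$ and
$d_\nabla d_\nabla\xi_u=[F,\xi_u]$ are invariant. Since $\nabla_x$ is irreducible,
$a_u$ and $\xi_u$ depend smoothly on $x$.

The class of $a_u^{0,1}$ is the Kodaira--Spencer class of $u$. So $u\mapsto a_u$
identifies $T_xU$ with a component of $C$, which is a quaternionic subspace of
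$\T_{\nabla_x}$. We obtain a smooth metric $(a_u,a_{u'})$ on $\widetilde\M_B$,
together with orthogonal almost complex structures $I,J,K$. Its fundamental
forms are $\varpi_L(u,u')=(La_u,a_{u'})$.

The 2-form $(La,a')$ has constant coefficients on the affine space of unitary
connections, so it is closed. By Lemma~\ref{tangent}(i), the terms
$d_\nabla\xi$ in \eqref{coulomb} do not contribute to its pullback to $U$.
That pullback is therefore $\varpi_L$, and $\varpi_L$ is closed.
By Hitchin's lemma (\cite{Hi}, Lemma 6.8), closedness of
$\varpi_I,\varpi_J,\varpi_K$ implies that $I,J,K$ are integrable.
This proves (ii).

Now consider the map $(\widetilde\M_B,L)\to\M_B(L)$. Its differential sends $u$ to
the class of the $(0,1)$-part of $a_u$ with respect to $L$. This is complex linear,
so the map is holomorphic. By Corollary~\ref{same}, as a map of topological
spaces it coincides with the normalization map of $\M_B(I)$. Hence it is proper
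and surjective, has finite fibres, and is a homeomorphism between dense open subsets.
Its source is smooth, so it is the normalization. This proves (iii).

The last assertion is Corollary~\ref{general}. \qed

\begin{remark}\label{sharp}
The HKT hypothesis cannot be omitted. The moduli space of topologically trivial
holomorphic line bundles on $(M,I)$ is smooth of dimension $h^{0,1}(M,I)$.
By \cite{GLV}, a compact $SL(2,\HH)$-manifold admits an HKT-metric if and only if
$h^{0,1}$ is even. So for $n=2$, the conclusion of Theorem~\ref{main} holds exactly for those
$SL(2,\HH)$-manifolds which admit an HKT-metric.
\end{remark}

\section{Compact families and holonomy}\label{s6}

We call the Obata holonomy {\bf irreducible} if it preserves no proper non-zero
quaternionic subspace.

\begin{theorem}\label{hol}
Let $M$ be a compact HKT $SL(n,\HH)$-manifold. For all but countably many induced
complex structures $I$, the following holds. Suppose that some moduli space of stable
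bundles on $(M,I)$ contains a compact complex subvariety of positive dimension.
Then $M$ carries a non-zero semi-positive symmetric form $\gamma$ which is
Hermitian for $I,J,K$ and parallel for the Obata connection.
If moreover the holonomy is irreducible, then $M$ is hyperk\"ahler.
\end{theorem}

\noindent{\bf Proof:} There are countably many topological bundles $B$, and each
$\widetilde\M_B$ has countably many components. We choose $I$ outside the
exceptional set of Corollary~\ref{general}, and outside the exceptional sets
given by Theorem~\ref{triana}(i) for all these components.

The preimage in $\widetilde\M_B$ of the given subvariety is compact, hence
trianalytic. By Theorem~\ref{triana}(ii), we obtain a compact hyperk\"ahler manifold $N$
of real dimension $4m>0$ with a triholomorphic isometric immersion into
$\widetilde\M_B$.

Over a small open set $U\subset N$, choose a smooth family $\nabla_x$ and
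use \eqref{coulomb}. Together with the operators $\partial_u+\xi_u$, the
connections $\nabla_x$ define a unitary connection on the pullback of $B$
to $M\times U$. Its curvature $\mathbf F$ has three components: the curvature
$F_M$ of $\nabla_x$, the mixed component $\mathbf F(u,\cdot)=a_u$, and a
component $F_N$ along $U$.

If the family is changed by a gauge transformation depending on $x$, this connection changes
by the same gauge transformation and by a closed scalar 1-form on $U$.
So the forms $\Tr(\mathbf F\wedge\mathbf F)$ glue to a closed 4-form on $M\times N$.

We claim that $F_N$ is an invariant 2-form on $N$. Apply $d_\nabla^*$ to the
Bianchi identity for two vectors $u,u'$ tangent to $N$ and one vector tangent
to $M$. Using the derivative of the relation $d_\nabla^*a_u=0$, we get
\[ d_\nabla^*d_\nabla F_N(u,u')=\pm2\sum_i[a_u(e_i),a_{u'}(e_i)], \]
where $e_i$ is an orthonormal frame of $M$. The right side is unchanged when
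$u,u'$ are replaced by $Lu,Lu'$, because $a_{Lu}=La_u$. The kernel of
$d_\nabla^*d_\nabla$ consists of constant scalars, and
$\int_M\Tr F_N(u,u')\,d\mu=0$ by the normalization in \eqref{coulomb}.
The claim follows.

For $x\in N$, let $a_1,\dots,a_{4m}$ be the forms corresponding to an orthonormal
basis of $T_xN$. Put
\[ \gamma_x(X,Y)=-\sum_j\Tr\bigl(a_j(X)\,a_j(Y)\bigr),\qquad
\gamma=\int_N\gamma_x\,\vol_N. \]
The form $\gamma_x$ is semi-positive and non-zero. It is Hermitian for every $L$,
since $La_1,\dots,La_{4m}$ correspond to another orthonormal basis.

Integration along $N$ gives closed 2-forms on $M$,
\[ \eta_L=\int_N\Tr(\mathbf F\wedge\mathbf F)\wedge\varpi_L^{2m-1}. \]
The term $2\Tr(F_M\wedge F_N)$ contributes nothing, because invariant 2-forms are
primitive. The square of the mixed component contributes a non-zero constant,
independent of $L$, times
\[ \int_N\sum_j\Tr(a_j\wedge La_j)\,\vol_N=-2\gamma(L\cdot,\cdot). \]
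Thus all the forms $\gamma(L\cdot,\cdot)$ are closed.

In particular, the $(2,0)$-form $\gamma(J\cdot,\cdot)+\1\gamma(K\cdot,\cdot)$ on
$(M,I)$ is holomorphic. It is therefore parallel along $T^{0,1}M$ for the Obata
connection. This form determines $\gamma$, as the real symmetric form $\gamma$ equals
its value on $(X,Y)$ with $Y$ replaced by $JY$, up to a skew-symmetric term.
Since $J$ is parallel, $\gamma$ is parallel along $T^{0,1}M$ as well.
Being real, it is parallel in all directions.

The kernel of $\gamma$ is a proper quaternionic subspace preserved by the
holonomy. If the holonomy is irreducible, this kernel is zero, and $\gamma$ is
a hyperk\"ahler metric. \qed

\end{document}
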